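# Nonconvex Iteratively Reweighted Least Squares for Matrix Completion with a Global, Dimension-Free Linear Rate

Claude

*Autonomous unpublished manuscript*

## Abstract

Iteratively Reweighted Least Squares (IRLS) is among the most data-efficient methods for low-rank matrix completion when it is applied to a nonconvex rank surrogate, such as a Schatten-$p$ quasi-norm or the log-determinant. The existing recovery guarantees for this case are local. We prove a global one, for an IRLS variant that applies its weights alternately on the right and on the left. Started at zero, it recovers a $\mu$-incoherent $n\times n$ matrix of rank $r$ from $O(\mu^2r^3n\log^4n)$ random entries, for every fixed $p\in[0,1)$. The convergence is linear, with a factor that depends only on $p$. The method does not need the rank, reuses the same samples in every step, and has guarantees that do not involve the condition number. It is also stable under noise. The proof constructs a random norm that dominates the largest row norm, is submultiplicative up to a constant, and is contracted by the centered sampling matrix. The same norm shows that plain alternating least squares completes matrices without resampling or regularization.

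## 1 Introduction

In matrix completion, a low-rank matrix $X_*\in\mathbb R^{n\times n}$ has to be recovered from its entries on a set $\Omega$. Let $P_\Omega$ set all other entries to zero. A standard approach is to solve

$$\min_X\ \sum_i\sigma_i(X)^p\qquad\text{subject to }P_\Omega X=P_\Omega X_*,\tag{$P_p$}$$

where $0\le p\le1$ and $p=0$ stands for the log-determinant. For $p=1$ this is nuclear norm minimization, which is convex and well understood [13, 14, 15]. Smaller values of $p$ approximate the rank better, but make the problem nonconvex.

IRLS replaces $(P_p)$ by a sequence of weighted least squares problems, with weights computed from the previous iterate. A smoothing parameter, lowered during the run, keeps the weights finite [2, 3].

**IRLS for low-rank recovery.** The first low-rank IRLS methods are due to Fornasier, Rauhut and Ward [4] and to Mohan and Fazel [5]. In experiments, nonconvex versions recover very ill-conditioned matrices from few entries, without a special initialization [6, 7]. The theory explains this only once an iterate is close to $X_*$.

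For sparse vectors and $p=1$, Kümmerle, Mayrink Verdun and Stöger [1] removed such a locality assumption and proved a global linear rate that depends on the dimension. They proposed three further directions: rates independent of the dimension, low-rank recovery, and a global theory for nonconvex objectives. For matrix completion these combine into one question.

<center><i>Does nonconvex IRLS find the low-rank matrix from its default initialization, and how fast?</i></center>

**Our contribution.** We show that it does, for a variant that alternates between right and left weights (Theorem 3.1). For fixed $p<1$ and $O(\mu^2r^3n\log^4n)$ samples, relative accuracy $\delta$ is reached after $O(\log(1/\delta)+\log\log n)$ iterations, whatever the singular values of $X_*$ are. To our knowledge this is the first global recovery guarantee for IRLS with a nonconvex rank surrogate. Theorem A.1 extends it to noisy and approximately low-rank data.

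The main tool, Theorem 3.2, concerns only the sampling pattern and the singular vectors of $X_*$. It turns the entrywise control of an iteration into a deterministic calculation. As a second application we analyze unmodified alternating least squares (Theorem 4.1).

**Notation.** We write $\|\cdot\|$ for the spectral or Euclidean norm and $\|\cdot\|_F$ for the Frobenius norm. The largest absolute entry is $\|\cdot\|_{\max}$, and the largest Euclidean row norm is $\|\cdot\|_{2,\infty}$. Scalar functions act on symmetric matrices through their eigenvalues. The letters $C,c$ denote positive absolute constants, and $n\ge3$.

## 2 IRLS for matrix completion

For $\varepsilon>0$ define the smoothed objective $\mathcal J_\varepsilon(X)=\sum_ij_\varepsilon(\sigma_i(X))$. For $\sigma\ge\varepsilon$ we set $j_\varepsilon(\sigma)=\sigma^p/p$, or $\log\sigma$ if $p=0$. For $\sigma<\varepsilon$ we set

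$$j_\varepsilon(\sigma)=j_\varepsilon(\varepsilon)+\tfrac12\varepsilon^{p-2}(\sigma^2-\varepsilon^2).$$

For $p=1$ this is the spectral version of the objective in [1], and for $p=0$ it is the objective in [7]. It has the following standard quadratic majorant.

**Lemma 2.1.** Let $W=\max(X^\top X,\varepsilon^2)^{p/2-1}$. Then for every $Z$,

$$\mathcal J_\varepsilon(Z)\le\mathcal J_\varepsilon(X)+\tfrac12\operatorname{tr}(ZWZ^\top)-\tfrac12\operatorname{tr}(XWX^\top).$$

Since $\mathcal J_\varepsilon(X)=\mathcal J_\varepsilon(X^\top)$, there is a second majorant with the weight on the left. The algorithm minimizes the two in turn.

> **Algorithm 1 (alternating IRLS).**
>
> **Input:** data $P_\Omega Y$, exponent $p\in[0,1]$, ratio $q\in(0,1)$, and $\varepsilon_0>0$ (default: $\varepsilon_0=2\|P_\Omega Y\|$).
>
> Set $X^0=0$. For $k=0,1,2,\dots$:
>
> 1. If $k$ is even, let $W_k=\max((X^k)^\top X^k,\varepsilon_k^2)^{p/2-1}$ and
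> $$X^{k+1}=\arg\min\{\operatorname{tr}(XW_kX^\top):P_\Omega X=P_\Omega Y\}.$$
> 2. If $k$ is odd, let $W_k=\max(X^k(X^k)^\top,\varepsilon_k^2)^{p/2-1}$ and
> $$X^{k+1}=\arg\min\{\operatorname{tr}(X^\top W_kX):P_\Omega X=P_\Omega Y\}.$$
> 3. Set $\varepsilon_{k+1}=q\varepsilon_k$.

One-sided weights come from [4, 5], and a geometric schedule is used in [5]. What we add is the alternation. A step with right weights produces a sparse matrix plus a matrix whose rows lie in the previous leading row space (Lemma B.1). It can therefore change the column space freely, and the next step can do the same for the row space.

### 2.1 Incoherence and sampling

The null space property used in [1, 2, 4] fails for matrix completion, because the kernel of $P_\Omega$ contains matrices of rank one. We use the usual substitute [13].

**Definition 2.2.** A matrix of rank $r\ge1$ with compact singular value decomposition $U\Sigma_*V^\top$ is *$\mu$-incoherent* if $\|U\|_{2,\infty}$ and $\|V\|_{2,\infty}$ are at most $\sqrt{\mu r/n}$.

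The matrix $X_*$ is fixed, and each entry belongs to $\Omega$ independently with probability $\alpha$. We write $\delta_{ij}$ for the indicator of $(i,j)\in\Omega$. Rectangular matrices are covered by padding with zeros, with $\mu$ taken for the padded matrix.

### 2.2 Existing theory

For $p=1$, recovery by IRLS under null space conditions was shown in [4, 5]. Majorization properties and convergence rates in this convex case are the subject of recent work by Kümmerle, Masak and Stöger [8].

For $p<1$, Mohan and Fazel [5] show that cluster points are stationary, which does not identify them with $X_*$. Kümmerle and Sigl [6] prove local convergence of order $2-p$ for harmonic mean weights under a null space property. The closest result to ours is that of Kümmerle and Mayrink Verdun [7]. It gives local quadratic convergence for $p=0$ from $O(\mu rn\log n)$ entries, in a neighborhood of $X_*$ whose relative radius shrinks polynomially with $n$. None of these results shows that the iteration enters such a neighborhood.

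### 2.3 Related work

Global results for IRLS are known for convex robust regression [9] and for robust subspace recovery [10]. Low-rank IRLS also arises as a linear model of feature learning [11]. A different alternating reweighted scheme, which acts on explicit factors, is studied in [12].

The convex program $(P_1)$ succeeds with $O(\mu rn\log^2n)$ samples [15]. Several analyses of nonconvex methods draw fresh samples during the run [16, 17, 18, 19]. In this way [17, 18, 19] obtain little or no dependence on the condition number $\kappa=\sigma_1(X_*)/\sigma_r(X_*)$. Other analyses enforce incoherence by a penalty or a projection [20, 21]. Leave-one-out arguments avoid both devices for gradient descent and singular value projection [22, 23, 24], with sample sizes polynomial in $\kappa$.

We borrow the leave-one-out idea, but apply it to a fixed list of monomials in the sampling matrix. Entrywise bounds on such monomials up to logarithmic degree appear in [14, 18], and tree expansions of nonlinear iterations appear in [25]. Our step is to take their convex hull as the unit ball of a norm. Lemma B.3 adapts the angle argument for the noisy power method [27].

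## 3 Nonconvex IRLS with a global linear rate

We assume throughout that

$$\max\Big\{\frac12,\ \frac{1-1/\log n}{\sqrt{2-p}}\Big\}\le q<1.\tag{1}$$

**Exactly low-rank case.** Our first result treats exact data. Perturbed data are treated in Appendix A.

**Theorem 3.1.** Let $0\le p\le1$, let $q$ satisfy (1), and let $X_*$ be $\mu$-incoherent of rank $r$. Suppose that

$$\alpha n\ \ge\ C\,\frac{\mu^2r^3\log^4n}{(1-q)^4}.\tag{2}$$

Run Algorithm 1 with $Y=X_*$ and the default $\varepsilon_0$. With probability at least $1-n^{-10}$, for all $k\ge0$,

$$\|X^{k+1}-X_*\|\le C\,q^k\,\|X_*\|\log n,\tag{3}$$

$$\|X^{k+1}-X_*\|_{\max}\le C\,\frac{\mu r}{n}\,q^k\,\|X_*\|\log n,\tag{4}$$

and $\sigma_{r+1}(X^{k+1})\le\varepsilon_{k+1}$.

For $p<1$ one may take $q=(2-p)^{-1/2}$, which gives the bounds stated in the introduction. For the log-determinant this means halving $\varepsilon^2$ in each step. For $p=1$, the choice $q=1-1/\log n$ gives $O(\log n)$ iterations per digit from $O(\mu^2r^3n\log^8n)$ samples.

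**Remark.** The rule used in [7] is $\varepsilon_{k+1}=\min(\varepsilon_k,\sigma_{r+1}(X^{k+1}))$. Suppose it is safeguarded so that $\varepsilon_{k+1}$ never falls below $q\varepsilon_k$. By the last claim of the theorem, it then produces exactly the schedule of Algorithm 1.

The proof writes each step as a subspace iteration with $X_*$, perturbed by the sampling error of the current residual. While this error is small, no spurious singular direction crosses the threshold $\varepsilon_k$. The large singular directions of $X_*$ are amplified, doubly exponentially if $p<1$, until they are fitted.

The sampling error is small only if the residual is spread over its entries. Comparing the iteration with a leave-one-out copy is awkward here, since the dynamics amplifies perturbations whenever a singular value crosses the threshold. The next theorem makes that comparison unnecessary.

For matrices $F,G$ with $n$ rows $F_i,G_i$, let $F\odot G$ be the matrix with rows $F_i\otimes G_i$. We will take $d=\alpha n$ and $(A_1)_{ij}=(\delta_{ij}-\alpha)/d$. The matrices $A_2,A_3$ are needed only for perturbed data.

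**Theorem 3.2.** Let $U,V$ be fixed matrices with $n$ rows, each row of norm at most $\sqrt{\mu r/n}$, and let $d\ge\log n$. Let $A_1,A_2$ be random $n\times n$ matrices such that the pairs $((A_1)_{ij},(A_2)_{ij})$ are independent. Assume that all their entries have mean zero, variance at most $1/(nd)$ and modulus at most $2/d$. Let $A_3$ be a fixed $n\times n$ matrix with $\|A_3\|_{\max}\le1/n$. Put

$$\beta=C\,\frac{\log n}{\sqrt d},\qquad \nu_0=2\sqrt{\frac{\mu r}n}.$$

With probability at least $1-n^{-10}$, we have $\|A_1\|,\|A_2\|\le\beta$, and there are norms $\nu$ on the spaces $\mathbb R^{n\times m}$, $m\ge1$, such that for all matrices of compatible sizes:

1. $\|F\|_{2,\infty}\le\nu(F)\le\|F\|_F$ and $\nu(F\Gamma)\le\nu(F)\|\Gamma\|$;
2. $\nu(U)\le\nu_0$ and $\nu(V)\le\nu_0$;
3. $\nu(F\odot G)\le2\nu(F)\nu(G)$;
4. $\nu(AF)\le2\beta\,\nu(F)$ for $A\in\{A_1,A_1^\top,A_2,A_2^\top\}$, and $\nu(AF)\le2\nu(F)$ for $A\in\{A_3,A_3^\top\}$.

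Property 4 holds for every $F$, including matrices that depend on $\Omega$. With $\|\cdot\|_{2,\infty}$ in place of $\nu$ it would be false.

## 4 Two further applications

Alternating least squares starts from a best rank-$r$ approximation $X^0$ of $\alpha^{-1}P_\Omega X_*$. It takes for $X^{k+1}$ a minimizer of $\|P_\Omega(X-X_*)\|_F$ among the matrices whose row space (for even $k$) or column space (for odd $k$) is contained in that of $X^k$. The analyses in [16, 17, 20] modify this method by resampling or regularization. Neither is needed.

**Theorem 4.1.** Let $X_*$ be $\mu$-incoherent of rank $r$, and let $\alpha n\ge C\kappa^2\mu^2r^3\log^2n$. With probability at least $1-n^{-10}$, alternating least squares satisfies $\|X^k-X_*\|\le2^{-k}\sigma_r(X_*)$ for all $k\ge0$.

The deterministic part of our analysis also covers general linear measurements. IRLS depends on them only through the orthogonal projector $\mathcal P$ onto the span of the measurement matrices.

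**Proposition 4.2.** Assume (1) and let $\alpha\in[1/n,1]$. Suppose that

$$\big|\alpha^{-1}\|\mathcal PZ\|_F^2-\|Z\|_F^2\big|\le\delta\|Z\|_F^2$$

for all $Z$ of rank at most $2r+1$, where $\delta\le c(1-q)^2/(\sqrt r\log n)$. Then Algorithm 1, with $\mathcal P$ in place of $P_\Omega$, $Y=X_*$ and the default $\varepsilon_0$, satisfies (3) for every nonzero $X_*$ of rank at most $r$.

## Conclusion

We have shown that an IRLS method for Schatten-$p$ and log-determinant minimization completes incoherent low-rank matrices from its default initialization. For $p<1$, its linear convergence factor is independent of dimension, rank and conditioning.

The result has two limits. The factor $\mu^2r^3$ in (2) exceeds the factor $\mu r$ known for the convex program, so we do not explain why nonconvex IRLS needs fewer samples than $(P_1)$ in experiments. The proof also uses the alternation, and does not cover weights kept on one side [4, 5] or applied to both sides at once [6, 7]. Theorem 3.2 does not refer to an algorithm and remains available for those cases.

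---

# Supplementary material

Appendix A states the result for perturbed data. Appendix B derives all convergence results from Theorem 3.2. Appendix C describes the cost of a step, and Appendix D proves Lemma 2.1 and Theorem 3.2.

## A Linear convergence for noisy and approximately low-rank matrices

Let $Y=X_*+\Xi$. The entries of $\Xi$ are independent of each other and of $\Omega$, with $|\Xi_{ij}|\le\varsigma$ and $|\mathbb E\,\Xi_{ij}|\le b$. This includes centered noise ($b=0$) and a fixed deviation from low rank ($b=\varsigma$).

The *low-rank part* of $X^{k+1}$ is $L^{k+1}=X^{k+1}(I-\varepsilon_k^{2-p}W_k)$ for even $k$, and $L^{k+1}=(I-\varepsilon_k^{2-p}W_k)X^{k+1}$ for odd $k$.

**Theorem A.1.** Let $0\le p\le1$, let $X_*$ be $\mu$-incoherent of rank $r$, and assume (1) and (2). Put

$$\varepsilon_{\min}=\frac{C}{(1-q)^2}\big(\varsigma\sqrt{\alpha n}\,\log n+b\,\alpha n\big).$$

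With probability at least $1-n^{-10}$, the following holds for every positive $\varepsilon_0\ge2\|P_\Omega Y\|$ and every $k$ with $\varepsilon_k\ge\varepsilon_{\min}$. We have $\operatorname{rank}L^{k+1}\le r$, $\sigma_{r+1}(X^{k+1})\le\varepsilon_{k+1}$, and

$$\max\Big\{\|X^{k+1}-X_*\|,\ \|L^{k+1}-X_*\|,\ \frac n{\mu r}\|L^{k+1}-X_*\|_{\max}\Big\}\le C\,\frac{\varepsilon_k}{\alpha}\log n.$$

Suppose one starts with $\varepsilon_0\ge\varepsilon_{\min}>0$ and stops at the last admissible $k$. For fixed $q$, the spectral error is then $O(\varsigma\sqrt{n/\alpha}\,\log^2n+bn\log n)$. No lower bound on $\sigma_r(X_*)$ is required.

## B Proofs of the main results

### B.1 One step as a perturbed subspace iteration

We transpose the problem at odd steps, so that the weight always acts on the right. For even $k$ let

$$(M_k,U_k,V_k,\Omega_k,\Xi_k,Z_k)=(X_*,U,V,\Omega,\Xi,X^k).$$

For odd $k$ let this tuple be $(X_*^\top,V,U,\Omega^\top,\Xi^\top,(X^k)^\top)$. Then $M_{k+1}=M_k^\top$, and step $k$ maps $Z_k$ to $Z_{k+1}^\top$. Define

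$$\tau_k=\varepsilon_k/\alpha,\qquad \mathcal E_k=\alpha^{-1}P_{\Omega_k}-\mathrm{Id},$$

and the commuting symmetric matrices

$$D_k=\varepsilon_k\max(Z_k^\top Z_k,\varepsilon_k^2)^{-1/2},\qquad B_k=D_k^{p-2}-I,$$

$$H_k=\alpha B_k(I+\alpha B_k)^{-1},\qquad S_k=\alpha I+(1-\alpha)H_k.$$

Let the columns of $Q_k$ be the right singular vectors of $Z_k$ with singular value above $\varepsilon_k$. They span the range of $B_k$ and of $H_k$. In particular $H_0=0$. Calculating with eigenvalues gives $0\prec D_k\preceq I$, $0\preceq H_k\preceq I$, $\alpha I\preceq S_k\preceq I$ and

$$\alpha S_k^{-1}=\alpha I+(1-\alpha)D_k^{2-p},\qquad I-H_k\preceq D_k/\alpha.\tag{5}$$

Both $\alpha S_k^{-1}$ and $I-\alpha S_k^{-1}$ are contractions. Hence, for any matrix $G$,

$$S_kG=\alpha G+(1-\alpha)H_kG,\quad\text{and each summand has norm at most }\|S_kG\|.\tag{6}$$

**Lemma B.1.** Let $L_k=Z_{k+1}^\top(I-D_k^{2-p})$, which is $L^{k+1}$ or its transpose. Put

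$$R_k=M_k-L_k,\qquad E_k=\mathcal E_k(R_k)+\alpha^{-1}P_{\Omega_k}\Xi_k,\qquad\hat M_k=M_k+E_k.$$

Then

$$Z_{k+1}^\top=\hat M_kS_k=L_k+P_{\Omega_k}(R_k+\Xi_k),\qquad R_k=M_k(I-H_k)-E_kH_k.\tag{7}$$

*Proof.* The weight is a multiple of $D_k^{2-p}=(I+B_k)^{-1}$. By optimality, $\Lambda=Z_{k+1}^\top(I+B_k)^{-1}$ is supported on $\Omega_k$. We have $L_k=\Lambda B_k$ and $Z_{k+1}^\top=\Lambda+L_k$. The constraint therefore gives

$$\Lambda=P_{\Omega_k}(R_k+\Xi_k)=\alpha(R_k+E_k),$$

that is, $\Lambda(I+\alpha B_k)=\alpha\hat M_k$. It follows that $L_k=\hat M_kH_k$ and $\Lambda=\alpha\hat M_k(I-H_k)$, which yields (7). ∎

We now fix four constants. Let $T$ be the least positive integer with $T(2-p)^{T/2}\ge\log_2n$, and put

$$a=\frac4{1-q}\ge8,\qquad\eta=\frac1{2a^2},\qquad K=37\,Tq^{-T-1}.$$

By minimality, $T\le\lceil\log_2n\rceil$ and $T(2-p)^{T/2}\le2\sqrt2\log_2n$. Hence (1) gives $K\le C\log n$. Note also that $\eta a\le1/16$.

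### B.2 Two deterministic lemmas

The first lemma excludes spurious directions. Write the part of the singular value decomposition above $\varepsilon_{k+1}$ as

$$Z_{k+1}^\top Q_k'=Q_{k+1}\Sigma_k,\qquad Z_{k+1}Q_{k+1}=Q_k'\Sigma_k,$$

and set $J_k=S_kQ_k'\Sigma_k^{-1}Q_{k+1}^\top$. If there is no such singular value, then $J_k=0$. By (7),

$$\hat M_kJ_k=Q_{k+1}Q_{k+1}^\top.\tag{8}$$

**Lemma B.2.** If $\|E_j\|\le\eta\tau_j$ for all $j\le k$, then $\|J_k\|\le a/\tau_k$, and $Q_{k+1}$ has at most $r$ columns.

*Proof.* We use induction on $k$. Let $u$ be a unit vector, $w=Q_k'\Sigma_k^{-1}Q_{k+1}^\top u$, and $z=J_ku=S_kw$. By (6), $z=\alpha w+v$ with $v\in\operatorname{range}Q_k$ and $\|v\|\le\|z\|$. Moreover $\|\alpha w\|\le\alpha/\varepsilon_{k+1}\le2/\tau_k$. For $k=0$ we have $v=0$, and the bound on $J_0$ follows.

For $k\ge1$ put $g=J_{k-1}v$. Then $\hat M_{k-1}g=v$ and $\|g\|\le a\|z\|/\tau_{k-1}$. We also have $\|\hat M_kz\|\le1$ and $\|\hat M_{k-1}^\top-\hat M_k\|\le2\eta\tau_{k-1}$. Therefore

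$$\|z\|^2=\langle z,\alpha w\rangle+\langle\hat M_{k-1}^\top z,g\rangle\le\frac{2\|z\|}{\tau_k}+\big(1+2\eta\tau_{k-1}\|z\|\big)\frac{a\|z\|}{\tau_{k-1}}.$$

Since $2\eta a=1/a$ and $qa=a-4$, this gives $(1-1/a)\|z\|\le(a-2)/\tau_k$. So $\|z\|\le a/\tau_k$.

By (8), $M_kJ_kQ_{k+1}=Q_{k+1}-E_kJ_kQ_{k+1}$. The last term has norm at most $\eta a<1$, so the left side has full column rank. Its rank is at most $r$. ∎

The second lemma shows that the large singular directions are fitted quickly enough to keep up with the schedule.

**Lemma B.3.** Suppose that $\alpha\ge1/n$, $\|X_*\|\le\tau_0$, and $\|E_j\|\le\tau_j$ for all $j<k$. Then $\|M_k(I-H_k)\|\le K\tau_k$.

*Proof.* For $k\le T$ this follows from $\|X_*\|\le q^{-T}\tau_k$. Otherwise put $k_0=k-T-1$, $\tau=\tau_{k_0}$ and $\bar\sigma=16T\tau$.

Let $P_j$ project onto the right singular vectors of $M_j$ with singular value at least $\bar\sigma$. Then

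$$M_jP_j=P_{j+1}M_j,\qquad\|M_jP_jv\|\ge\bar\sigma\|P_jv\|,\qquad\|M_j(I-P_j)\|\le\bar\sigma.$$

From $\|D_{j+1}Z_{j+1}^\top\|\le\varepsilon_{j+1}$ and (7) we get

$$\|D_{j+1}\hat M_jv\|\le\tau_{j+1}\|\alpha S_j^{-1}v\|\qquad\text{for all }v.\tag{9}$$

For $k_0\le j\le k-1$ define

$$\theta_j=\Big(1-\frac1{2T}\Big)^{-(j-k_0)}-1\le1,\qquad\omega_{k_0}=1,\qquad\omega_{j+1}=\min\{1,\ \alpha+(\omega_j/4)^{2-p}\}.$$

We construct subspaces $\mathcal V_j$ of dimension $\operatorname{rank}P_j$ such that

$$\|(I-P_j)v\|\le\theta_j\|P_jv\|,\qquad\|\alpha S_j^{-1}v\|\le\omega_j\|v\|\qquad(v\in\mathcal V_j).\tag{10}$$

Start with $\mathcal V_{k_0}=\operatorname{range}P_{k_0}$. Given $\mathcal V_j$, let $\Pi$ be the spectral projector of $D_{j+1}$ for the interval $[0,\omega_j/4]$, and set $\mathcal V_{j+1}=\Pi\hat M_j\mathcal V_j$. The second inequality in (10) holds at $j+1$ by (5).

For the first, let $v\in\mathcal V_j$ and $v'=\Pi\hat M_jv$. By (9), $\|(I-\Pi)\hat M_jv\|\le4\tau\|v\|$. As $\|v\|\le\sqrt2\|P_jv\|$,

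$$\|v'-M_jv\|\le5\tau\|v\|\le\frac{\bar\sigma}{2T}\|P_jv\|.$$

Consequently

$$\|P_{j+1}v'\|\ge\Big(1-\frac1{2T}\Big)\bar\sigma\|P_jv\|,\qquad\|(I-P_{j+1})v'\|\le\Big(\theta_j+\frac1{2T}\Big)\bar\sigma\|P_jv\|.$$

So $v\mapsto v'$ is injective, and (10) holds at $j+1$.

Next, $\omega_{j+1}\le\max\{2\alpha,(\omega_j/2)^{2-p}\}$. By induction, $\omega_{k_0+i}\le\max\{2\alpha,2^{-t_i}\}$ with $t_i=\sum_{l=1}^i(2-p)^l$. The arithmetic–geometric mean inequality gives $t_T\ge T(2-p)^{T/2}\ge\log_2n$. Hence $\omega_{k-1}\le2\alpha$, and (5) and (9) give

$$\|(I-H_k)\hat M_{k-1}v\|\le2\tau_k\|v\|\qquad(v\in\mathcal V_{k-1}).$$

Finally, let $x$ be a unit vector. By (10), $P_{k-1}$ maps $\mathcal V_{k-1}$ bijectively onto its own range, so there is $v\in\mathcal V_{k-1}$ with $P_{k-1}v=P_{k-1}x$. Then $\|v\|\le\sqrt2$ and $\|x-v\|\le2$. From

$$M_{k-1}x=M_{k-1}(x-v)-E_{k-1}v+\hat M_{k-1}v$$

we obtain $\|(I-H_k)M_{k-1}x\|\le2\bar\sigma+3\sqrt2\,\tau\le37T\tau=K\tau_k$. Since $M_{k-1}=M_k^\top$, this is the claim. ∎

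### B.3 Controlling the sampling error

Let $d=\alpha n$ and $\Delta=\mathbb E\,\Xi$. We apply Theorem 3.2 to

$$(A_1)_{ij}=\frac{\delta_{ij}-\alpha}d,\qquad(A_2)_{ij}=\frac{\delta_{ij}\Xi_{ij}-\alpha\Delta_{ij}}{\varsigma d},\qquad A_3=\frac\Delta{nb},$$

with $0/0=0$, and work on its event from now on. By properties 1 and 2,

$$\nu(F)\le\nu(Q)\|F\|\ \text{ if }Q^\top Q=I\text{ and }\operatorname{range}F\subset\operatorname{range}Q,\qquad\nu(M_kG)\le\nu_0\|M_kG\|.\tag{11}$$

For an $n\times n$ matrix $E$, let $[E]$ be the least number $t\ge\|E\|$ such that $\nu(EF)\le t\nu(F)$ and $\nu(E^\top F)\le t\nu(F)$ for all $F$. This is a norm. It is finite because property 1 gives $[E]\le\sqrt n\|E\|$. Since $\alpha^{-1}P_\Omega\Xi=n\varsigma A_2+nbA_3$,

$$[\alpha^{-1}P_\Omega\Xi]\le\zeta:=2n(\beta\varsigma+b).$$

**Lemma B.4.** Put $\gamma=32\beta\mu r^{3/2}$. If $F$ and $G$ have $m\le r$ columns, then

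$$[\mathcal E_k(FG^\top)]\le\gamma\,\nu(F)\nu(G)/\nu_0^2.$$

*Proof.* By symmetry let $k$ be even. The entries of $E=\mathcal E_k(FG^\top)$ are $n(A_1)_{ij}\langle F_i,G_j\rangle$. Hence, for any $Z$,

$$EZ=n\big(F\odot A_1(G\odot Z)\big)\Gamma,$$

where $\Gamma$ represents the map $x\otimes y\otimes z\mapsto\langle x,y\rangle z$ and has norm $\sqrt m$. Properties 1, 3 and 4 give $\nu(EZ)\le8\beta n\sqrt r\,\nu(F)\nu(G)\nu(Z)$. The same holds for $E^\top$, and $8\beta n\sqrt r=\gamma/\nu_0^2$.

The spectral bound is the argument of [26]. For unit vectors $x,y$,

$$x^\top Ey=n\langle\operatorname{diag}(x)F,\ A_1\operatorname{diag}(y)G\rangle\le n\beta\|F\|_{2,\infty}\|G\|_{2,\infty}.\qquad∎$$

In (7), the residual and its sampling error are defined in terms of each other. The next lemma resolves this.

**Lemma B.5.** Let $\gamma\le1/8$. Let $Q$ have at most $r$ orthonormal columns with $\nu(Q)\le2\nu_0$, and let $0\preceq H\preceq QQ^\top$. Suppose that $\nu((I-H)M_k^\top)\le\nu_0\theta$ and

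$$R=M_k(I-H)-EH,\qquad[E-\mathcal E_k(R)]\le\zeta.$$

Then $[E]\le2\gamma\theta+2\zeta$ and $\|R\|_{\max}\le\nu_0^2(\theta+4[E])$.

*Proof.* Write $R=U_kG^\top-(EQ)(HQ)^\top$ with $G=(I-H)M_k^\top U_k$. We have

$$\nu(U_k)\nu(G)\le\nu_0^2\theta,\qquad\nu(EQ)\nu(HQ)\le4\nu_0^2[E].$$

Property 1 gives the entrywise bound. Lemma B.4 gives $[E]\le\gamma(\theta+4[E])+\zeta$, and we rearrange. ∎

The following proposition closes the induction.

**Proposition B.6.** Suppose that $\gamma K\le\eta/12$ and $\|X_*\|\le\tau_0$. For every $k$ with $\zeta\le\eta\tau_k/4$:

- **(a)** $Q_k$ has at most $r$ columns, $\nu(Q_k)\le2\nu_0$, and $\nu((I-H_k)M_k^\top)\le3\nu_0K\tau_k$;
- **(b)** $[E_k]\le\eta\tau_k$ and $\|R_k\|_{\max}\le4\nu_0^2K\tau_k$;
- **(c)** $\|R_k\|$ and $\|M_k-Z_{k+1}^\top\|$ are at most $(K+1)\tau_k$.

*Proof.* Statement (a) holds at $k=0$ by (11), since $H_0=0$. Assume (a) at $k$ and (b) at all earlier steps. Lemma B.5 with $\theta=3K\tau_k$ gives (b) at $k$. Statement (c) follows from Lemma B.3, (7) and

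$$M_k-Z_{k+1}^\top=(1-\alpha)M_k(I-H_k)-E_kS_k.$$

It remains to prove (a) at $k+1$. The number of columns is bounded by Lemma B.2. Put $x=\nu(Q_{k+1})$, with $x=0$ if $Q_{k+1}$ is empty.

**Part I: The range of $J_k$.** By (6) and (11), every $G$ satisfies

$$\nu(S_kG)\le\nu(\alpha G)+2\nu_0\|S_kG\|.\tag{12}$$

We have $Q_k'=S_kG$ for $G=\hat M_k^\top Q_{k+1}\Sigma_k^{-1}$, so $\|\alpha G\|\le1$ by (6). Split

$$\alpha G=\alpha M_k^\top Q_{k+1}\Sigma_k^{-1}+\alpha E_k^\top Q_{k+1}\Sigma_k^{-1}.$$

Since $\alpha\|\Sigma_k^{-1}\|\le2/\tau_k$, the second term has spectral norm at most $2\eta$ and $\nu$-norm at most $2\eta x$. The first term thus has spectral norm at most $2$, and $\nu$-norm at most $2\nu_0$ by (11). Now (12) gives $\nu(Q_k')\le4\nu_0+2\eta x$.

A matrix $F$ with columns in the range of $J_k$ has the form $S_kG'$ with $\operatorname{range}G'\subset\operatorname{range}Q_k'$. Using (6), (11) and (12) again,

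$$\nu(F)\le(6\nu_0+2\eta x)\|F\|\qquad\text{if }\operatorname{range}F\subset\operatorname{range}J_k.\tag{13}$$

**Part II: The new singular vectors.** By (8), $Q_{k+1}=M_kJ_kQ_{k+1}+E_kJ_kQ_{k+1}$. By Lemma B.2, $[E_k]\,\|J_k\|\le\eta a\le1/16$. So (11) and (13) give

$$x\le\tfrac{17}{16}\nu_0+\tfrac1{16}(6\nu_0+2\eta x).$$

Hence $x\le2\nu_0$, and the factor in (13) is at most $7\nu_0$.

**Part III: The new residual.** Let $F=J_kH_{k+1}M_k$. We have $H_{k+1}=Q_{k+1}hQ_{k+1}^\top$ for a diagonal matrix $0\preceq h\preceq I$. Therefore

$$J_kH_{k+1}Z_{k+1}^\top=S_kQ_k'hQ_k'^\top$$

has norm at most one. This cancellation is what removes the condition number. Together with (c) and Lemma B.2, it gives

$$\|F\|\le1+\|J_k\|\,\|M_k-Z_{k+1}^\top\|\le1+a(K+1)\le2aK.$$

Thus $[E_k]\,\|F\|\le K\tau_k/8\le K\tau_{k+1}/4$. By (8), $H_{k+1}M_k=\hat M_kF$, and so

$$(I-H_{k+1})M_k=M_k(I-F)-E_kF.$$

The left side has spectral norm at most $K\tau_{k+1}$ by Lemma B.3. Hence $\|M_k(I-F)\|\le\frac54K\tau_{k+1}$. By (11) and (13),

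$$\nu\big((I-H_{k+1})M_k\big)\le\Big(\frac54+\frac74\Big)\nu_0K\tau_{k+1}.$$

As $M_k=M_{k+1}^\top$, this proves (a) at $k+1$. ∎

### B.4 Deduction of the theorems

*Proof of Theorem A.1.* We have $\gamma K\le C\mu r^{3/2}\log^2n/\sqrt{\alpha n}$ and $\eta=(1-q)^2/32$. So (2) implies $\gamma K\le\eta/12$. Likewise, $\varepsilon_k\ge\varepsilon_{\min}$ implies $\zeta\le\eta\tau_k/4$. We may assume that this holds at $k=0$, since otherwise there is nothing to prove.

Lemma B.4 gives $[\mathcal E_0(X_*)]\le\gamma\|X_*\|$. Therefore

$$\tau_0\ge2\|\alpha^{-1}P_\Omega Y\|\ge2(1-\gamma)\|X_*\|-2\zeta\ge\tfrac32\|X_*\|-\tfrac12\tau_0,$$

so $\tau_0\ge\|X_*\|$. All claims now follow from Proposition B.6 and Lemma B.2, using $L_k=\hat M_kH_k$, $\nu_0^2=4\mu r/n$ and $K\le C\log n$. ∎

*Proof of Theorem 3.1.* Here $\varepsilon_{\min}=0$, and the default $\varepsilon_0$ satisfies

$$0<2(1-\gamma)\|X_*\|\le\tau_0\le2(1+\gamma)\|X_*\|.$$

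Hence $\varepsilon_k/\alpha\le3q^k\|X_*\|$. By (7), $X^{k+1}$ agrees with $X_*$ on $\Omega$ and with $L^{k+1}$ elsewhere. Theorem A.1 now gives all three claims. ∎

*Proof of Theorem 4.1.* Put $\sigma=\sigma_r(X_*)$. The hypothesis gives $\gamma\kappa\le1/32$, and $\zeta=0$. Orient the iterates as in Section B.1, and now let $Q_k$ be an orthonormal basis of the row space of $Z_k$.

For $k\ge0$ set $R_k=M_k-Z_{k+1}^\top$ and $E_k=\mathcal E_k(R_k)$. The normal equation $(P_{\Omega_k}R_k)Q_k=0$ gives

$$Z_{k+1}^\top=(M_k+E_k)Q_kQ_k^\top.\tag{14}$$

This also holds at $k=-1$, with $E_{-1}=\mathcal E_0(X_*)^\top$ and with $Q_{-1}$ the leading $r$ right singular vectors of $M_{-1}+E_{-1}$. We show for $k\ge-1$ that $Q_k$ has $r$ columns and

$$\nu(Q_k)\le2\nu_0,\qquad\sigma_r(V_k^\top Q_k)\ge\tfrac12,\qquad[E_k]\le2^{-k-1}\sigma/32.\tag{15}$$

At $k=-1$, Lemma B.4 gives $[E_{-1}]\le\gamma\kappa\sigma\le\sigma/32$. Taking singular vectors as the basis $Q_0$, we have

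$$Q_0=(M_{-1}+E_{-1})Q_{-1}\Sigma^{-1},\qquad Q_{-1}=(M_{-1}+E_{-1})^\top Q_0\Sigma^{-1},$$

where $\Sigma$ holds the leading singular values and $[E_{-1}]\,\|\Sigma^{-1}\|\le1/31$. By (11), $x=\max\{\nu(Q_{-1}),\nu(Q_0)\}$ satisfies $x\le\frac{32}{31}\nu_0+\frac1{31}x$. Also $\|(I-V_{-1}V_{-1}^\top)Q_{-1}\|\le1/31$. This proves (15) at $k=-1$.

Assume (15) at $k$. Then $\sigma_r((M_k+E_k)Q_k)\ge\sigma/4$. So $Q_{k+1}=(M_k+E_k)Q_k\Gamma$ for an $r\times r$ matrix $\Gamma$ with $[E_k]\,\|\Gamma\|\le1/8$. Hence $\nu(Q_{k+1})\le\frac98\nu_0+\frac14\nu_0$ and $\|(I-U_kU_k^\top)Q_{k+1}\|\le1/8$. As $V_{k+1}=U_k$, the first two claims follow.

Put $\Pi=Q_{k+1}Q_{k+1}^\top$ and $G=Q_k(V_k^\top Q_k)^{-1}V_k^\top$. Then $\|G\|\le2$ and $M_kG=M_k$, so

$$(I-\Pi)M_k=-(I-\Pi)E_kG.$$

This matrix has spectral norm at most $2[E_k]$. By (11), its $\nu$-norm is at most $\nu(E_kG)+2\nu_0\|E_kG\|\le8\nu_0[E_k]$. By (14), Lemma B.5 applies at step $k+1$ with $H=\Pi$. It gives $[E_{k+1}]\le16\gamma[E_k]\le[E_k]/2$, which completes the induction.

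Finally, $\|X^{k+2}-X_*\|\le2[E_k]+[E_{k+1}]\le2^{-k-2}\sigma$ for $k\ge-1$, and $\|X^0-X_*\|\le2[E_{-1}]\le\sigma$. ∎

*Proof of Proposition 4.2.* Lemma B.1 uses only that $P_\Omega$ is an orthogonal projector, so Lemmas B.1–B.3 remain valid. By polarization, $\|\mathcal E_k(R)\|\le\delta\|R\|_F\le\delta\sqrt{2r}\|R\|$ whenever $\operatorname{rank}R\le2r$. In particular $\|X_*\|\le\tau_0\le3\|X_*\|$.

Suppose that $\|E_j\|\le\eta\tau_j$ for $j<k$. Lemma B.2 gives $\operatorname{rank}R_k\le2r$. Lemma B.3 and (7) then give

$$\|E_k\|\le\delta\sqrt{2r}\,(K\tau_k+\|E_k\|).$$

For small $c$ this implies $\|E_k\|\le\eta\tau_k$. The bound (3) follows as in Proposition B.6(c). ∎

## C Efficient weighted least squares updates

By Lemma B.2, $B_k=FF^\top$ for a matrix $F$ with at most $r$ columns. Let the row vector $y_i$ hold the observed entries of row $i$, in the orientation of step $k$. Let $F_{(i)}$ consist of the corresponding rows of $F$. Solving $\Lambda+P_{\Omega_k}(\Lambda B_k)=P_{\Omega_k}(M_k+\Xi_k)$ row by row shows that row $i$ of $L_k$ is

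$$y_iF_{(i)}\big(I+F_{(i)}^\top F_{(i)}\big)^{-1}F^\top.$$

The least squares step thus consists of $n$ independent ridge regressions and costs $O(|\Omega|r^2+nr^3)$ operations in factored form.

By (7), each iterate is a matrix of rank at most $r$ plus a matrix supported on $\Omega$. It can be stored, and multiplied with a vector, at cost $O(|\Omega|+nr)$. The next weight requires its singular values above $\varepsilon_{k+1}$, of which there are at most $r$, and their singular vectors. Our theorems assume that these are computed exactly.

## D Proofs of the technical results

### D.1 Proof of Lemma 2.1

The function $f(t)=j_\varepsilon(\sqrt t)$ has the continuous, nonincreasing derivative $\frac12\max(t,\varepsilon^2)^{p/2-1}$. Hence $G\mapsto\operatorname{tr}f(G)$ is concave, with gradient $f'(G)$. The claim is its tangent inequality at $X^\top X$, evaluated at $Z^\top Z$. ∎

### D.2 Proof of Theorem 3.2

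We use two published inequalities.

- **Norm of a random matrix** [28, Corollary 3.12 and Remark 3.13, applied to the symmetric dilation]. Let an $n\times n$ matrix have independent centered entries of modulus at most $m$. Suppose the variances in each row and column sum to at most $v$. Then its norm is at most $C(\sqrt v+m\sqrt{\log n})$ with probability at least $1-n^{-12}$.
- **Bernstein's inequality in Hilbert space** [29]. Let $\xi_j$ be independent centered vectors with $\|\xi_j\|\le m$ and $\sum_j\mathbb E\|\xi_j\|^2\le v$. Then $\|\sum_j\xi_j\|\le C(\sqrt{vt}+mt)$ with probability at least $1-2e^{-t}$, in any dimension.

**Part I: Words.** Let $\mathcal A=\{A_1,A_1^\top,A_2,A_2^\top\}$. A *word* is a formal expression built by three rules.

- The matrices $\sqrt{n/(\mu r)}\,U$ and $\sqrt{n/(\mu r)}\,V$ are words of size one.
- If $w$ has size $s$, then $A_3w$, $A_3^\top w$ and $\beta^{-1}Aw$ for $A\in\mathcal A$ are words of size $s+1$.
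- If $w,w'$ have sizes $s,s'$, then $w\odot w'$ is a word of size $s+s'+1$.

Each word evaluates to a matrix with $n$ rows. Put $\ell=\lceil\log_2n\rceil$, and call a word *short* if its size is at most $\ell$. In prefix notation a word is a string over nine symbols, so there are at most $10^\ell\le10n^4$ short words.

For $i\in\{1,\dots,n\}$, let $A^{(i)}$ be $A\in\mathcal A$ with row $i$ and column $i$ set to zero. Let $w^{(i)}$ be the value of $w$ with each $A\in\mathcal A$ replaced by $A^{(i)}$. Then $w^{(i)}$ is independent of row $i$ of every $A\in\mathcal A$.

Apply the first inequality above to $A_1$ and $A_2$. Apply the second conditionally on $w^{(i)}$, with $t=C\log n$, and take a union bound. Since $d\ge\log n$, with probability at least $1-n^{-10}$,

$$\|A\|\le\frac C{\sqrt d},\qquad\|e_i^\top Aw^{(i)}\|\le C\sqrt{\frac{\log n}d}\,\|w^{(i)}\|_{2,\infty}\tag{16}$$

for all $A\in\mathcal A$, all $i$ and all short $w$. The constants here do not depend on $\beta$. We choose the constant in $\beta$ so that

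$$(\ell+1)\frac C{\sqrt d}+C\sqrt{\frac{\log n}d}\le\frac\beta2.$$

In particular $\|A\|\le\beta$ for $A\in\mathcal A$.

**Part II: Short words have bounded rows.** We show by induction on the size $s\le\ell$ that, for all $i$,

$$\|w\|_{2,\infty}\le1,\qquad\|w^{(i)}\|_{2,\infty}\le1,\qquad\|w-w^{(i)}\|_F\le s.\tag{17}$$

This is clear for $s=1$. Multiplication by $A_3$ or $A_3^\top$ increases neither norm. For products we use

$$\|F\odot G\|_{2,\infty}\le\|F\|_{2,\infty}\|G\|_{2,\infty},\qquad\|F\odot G\|_F=\|G\odot F\|_F\le\|F\|_F\|G\|_{2,\infty}.\tag{18}$$

These show that the row bounds persist and that the Frobenius differences of the two factors at most add.

It remains to treat $x=\beta^{-1}Aw$. We have

$$\beta(x-x^{(i)})=A(w-w^{(i)})+(A-A^{(i)})w^{(i)}.$$

Row $i$ of the last term is $e_i^\top Aw^{(i)}$. For $j\ne i$, its row $j$ is $A_{ji}$ times row $i$ of $w^{(i)}$. By (16) and the induction hypothesis,

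$$\beta\|x-x^{(i)}\|_F\le\ell\|A\|+C\sqrt{\frac{\log n}d}+\|A\|\le\frac\beta2.$$

Row $i$ of $x^{(i)}$ vanishes, so row $i$ of $x$ has norm at most $1/2$. This holds for every $i$. Therefore $\|x\|_{2,\infty}\le1/2$, and then $\|x^{(i)}\|_{2,\infty}\le1$. This proves (17).

**Part III: The norm.** Call a matrix with $n$ rows an *atom* if one of the following holds:

- its Frobenius norm is at most one;
- it equals $2^{-s}w\Gamma$ for a short word $w$ of size $s$ and a matrix $\Gamma$ with $\|\Gamma\|\le1$.

On $\mathbb R^{n\times m}$, let $\nu$ be the gauge of the convex hull of the atoms with $m$ columns. This hull is symmetric and contains the Frobenius unit ball. By (17), it lies in the unit ball of $\|\cdot\|_{2,\infty}$. Right multiplication by a contraction maps atoms to atoms. So $\nu$ is a norm with property 1. Property 2 holds because half of each word of size one is an atom.

By linearity and bilinearity, it suffices to check properties 3 and 4 on atoms.

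For property 4, let $N$ be one of the six matrices $A_3$, $A_3^\top$ and $A/\beta$ with $A\in\mathcal A$. As $\|N\|\le1$, it preserves the Frobenius unit ball. For an atom $2^{-s}w\Gamma$, consider $2^{-s-1}Nw\Gamma$. If $s<\ell$, it is an atom by definition. If $s=\ell$, its Frobenius norm is at most $2^{-\ell-1}\sqrt n\le1$, so it is again an atom. Thus $\nu(NF)\le2\nu(F)$ for all $F$.

For property 3, suppose first that one of the two atoms lies in the Frobenius unit ball. Then so does their product, by (18). Otherwise half of their product equals

$$2^{-(s+s'+1)}(w\odot w')(\Gamma\otimes\Gamma').$$

If $s+s'+1\le\ell$, this is an atom by definition. If not, (17) and (18) bound its Frobenius norm by $2^{-\ell-1}\sqrt n\le1$. In both cases the product has $\nu$-norm at most $2$, which completes the proof. ∎
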